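\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Separation distance by induction on the level]{Separation distance of
down-up chains by induction on the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A short proof is given of Fulman's theorem that the
separation distance of certain down-up Markov chains is the tail of a sum
of independent geometric random variables. One induction on the level
yields both the formula and the worst pair of states, without using
eigenvalues or reversibility. The same recursion gives Fulman's total
variation bound on the Schur lattice without symmetric functions.
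\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Fulman \cite{F2} used commutation relations, of the kind introduced by
Stanley \cite{St} and Fomin \cite{Fo}, to study Markov chains which delete
a piece of a combinatorial object and then attach a new piece. For several
such chains $K$, with stationary distribution $\pi$, he found the exact
value of the maximal separation distance
\[ s^*(r) = \max_{x,y} \left[ 1 - \frac{K^r(x,y)}{\pi(y)} \right]. \]
These chains are defined in later sections and listed below, with
$[i]=1+q+\cdots+q^{i-1}$ and $2n \leq N$.

\begin{center}
\small
\begin{tabular}{l|c|c|l}
chain at level $n$ & $b$ & $c_i$ & worst pair \\ \hline
Young lattice, $z$-measure & $1$ & $i(zz'+i-1)$ & $(n),(1^n)$ \\
Young lattice, Plancherel measure & $1$ & $i$ & $(n),(1^n)$ \\
Kingman lattice, Pitman measure & $1$ & $i(\theta+i-1)$ & $(n),(1^n)$ \\
$n$-subsets of an $N$-set & $0$ & $i(N-i+1)$ & $x \cap y=\emptyset$ \\
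$n$-subspaces of $\mathbb{F}_q^N$ & $0$ & $[i][N-i+1]$ & $x \cap y=0$ \\
hypercube Gibbs sampler & $0$ & $i$ & $0,n$
\end{tabular}
\end{center}

The main result of \cite{F2} is the pair of formulas displayed in its
introduction and proved in its Corollaries 5.4 and 7.4 and Propositions
8.2, 8.4 and 8.8. Together with the location of the maximum, it reads as
follows.

\begin{theorem}[\cite{F2}] \label{main} Let $K$ be a chain from the table,
with $n>b$, and put $\lambda_i=1-c_i/c_n$ for $b<i \leq n$. The distinct
eigenvalues of $K$ are $1,\lambda_{b+1},\ldots,\lambda_n$. For every $r
\geq 0$ the maximum defining $s^*(r)$ is attained at the listed pair, in
either order, and
\begin{equation} \label{formula}
s^*(r) = \pp(T>r) = \sum_{i=b+1}^n \lambda_i^r \prod_{j \neq i}
\frac{1-\lambda_j}{\lambda_i-\lambda_j},
\end{equation}
where $T$ is a sum of independent geometric random variables with
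parameters $1-\lambda_{b+1},\ldots,1-\lambda_n$.
\end{theorem}

The proof in \cite{F2} first expands $K^r$ in the operators ``$k$ steps
down, then $k$ steps up''. The coefficients obey a recurrence and are
non-negative, which locates the maximum. It then computes the spectrum and
evaluates the maximum by a Lagrange--Sylvester interpolation formula for
reversible chains from \cite{F1}. Finally a Laplace transform identifies
the answer as $\pp(T>r)$. For subsets and subspaces, \cite{F2} has a second
proof which keeps the expansion and computes a generating function for its
coefficients. F\'eray and Rivera-Lopez \cite{FR} extended the separation
formula to a general class of up-down chains, not necessarily reversible,
following Fulman's method. For monotone birth-death chains such formulas
go back to Diaconis and Fill \cite{DF}.

Our aim is a simpler proof. Watch the chain on level $n$ just after its
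down steps. The commutation relation says that one then sees the chain on
level $n-1$, made lazy. Laziness multiplies the parameter of every
geometric variable by the same constant, and the first down step and last
up step together add one unit of time. This is the entire induction
(Theorem \ref{key}). It gives the worst pair and the equality
$s^*(r)=\pp(T>r)$ at once, with no operator expansion, interpolation,
spectrum or transform. Eigenvalues and partial fractions are needed only
to restate the answer in the second form of (\ref{formula}).

The ingredients have precedents. Stanley \cite{St} computed characteristic
polynomials by an induction of the same shape; here it is applied to
entrywise lower bounds. Comparing two chains with a delay of one step is
usual for two-component Gibbs samplers \cite[Section 2.2]{DKS}. That the
up-down chain is a lazy down-up chain is noted in \cite{FR} and used in
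\cite[Proposition 5.7]{F2}, where an identity between consecutive levels
is deduced from (\ref{formula}). We argue in the opposite direction.
Different levels are also compared in \cite[Theorem 3.23]{FR}, through
intertwining, to obtain a monotonicity result.

Section \ref{probback} proves three standard facts about geometric random
variables, and Section \ref{downup} fixes notation. Section \ref{comm}
contains the induction, and reduces the commutation relation to a
comparison of two paths. Sections \ref{young}, \ref{kingman} and
\ref{other} make this comparison for the chains in the table, completing
the proof of Theorem \ref{main}, and derive the limit theorems of
\cite{F2}. Section \ref{schur} treats the Schur lattice, where \cite{F2}
bounds total variation distance using Hall--Littlewood polynomials. No
lemma of \cite{F1}, \cite{F2} or \cite{FR} is assumed.

\section{Probabilistic background} \label{probback}

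A geometric random variable with parameter $p \in (0,1]$ equals $k \geq 1$
with probability $p(1-p)^{k-1}$; throughout, $0^0=1$. Only the first of
the following lemmas enters the induction.

\begin{lemma} \label{thin} Let $0<a \leq 1$, and let $S$ and $S'$ be sums
of independent geometrics with parameters $p_1,\ldots,p_d$ and
$ap_1,\ldots,ap_d$ respectively. If $H_r$ is binomial$(r,a)$ and
independent of $S$, then $\pp(S \leq H_r)=\pp(S' \leq r)$.
\end{lemma}

\begin{proof} View $S$ as the number of attempts a counter needs to climb
from $0$ to $d$, when an attempt moves it from $i-1$ to $i$ with
probability $p_i$. Allow an attempt only when a coin of bias $a$ shows
heads. Both sides are the chance that the counter reaches $d$ within $r$
tosses. \end{proof}

Lemma \ref{partial} is the second equality in (\ref{formula}); compare
\cite[Proposition 2.4]{F2}.

\begin{lemma} \label{partial} If $T$ is a sum of independent geometrics
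with distinct parameters $1-\lambda_i$, then $\pp(T>r)=\sum_i w_i
\lambda_i^r$, where $w_i=\prod_{j \neq i}
\frac{1-\lambda_j}{\lambda_i-\lambda_j}$.
\end{lemma}

\begin{proof} For $|\zeta|>1$,
\[ \sum_{r \geq 0} \frac{\pp(T>r)}{\zeta^{r+1}} =
\frac{1-\ee[\zeta^{-T}]}{\zeta-1} = \frac{1}{\zeta-1} \Big( 1 - \prod_j
\frac{1-\lambda_j}{\zeta-\lambda_j} \Big). \]
This rational function vanishes at infinity, is regular at $1$, and has a
simple pole with residue $w_i$ at each $\lambda_i$. So it equals $\sum_i
w_i/(\zeta-\lambda_i)$, and one compares coefficients. \end{proof}

The last lemma is the classical coupon collector estimate. Let $W_{n,r}$
be the number of empty boxes after $r$ balls fall independently and
uniformly into $n$ boxes, and let $S(r,k)$ denote a Stirling number of the
second kind.

\begin{lemma} \label{coupon} If $T$ is a sum of independent geometrics
with parameters $i/n$, $b<i \leq n$, then $\pp(T>r)=\pp(W_{n,r}>b)$.
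Writing $r=n \log n+tn$,
\begin{align*}
\pp(W_{n,r}>0) &= 1-\frac{n!\,S(r,n)}{n^r} = 1-e^{-e^{-t}} +
O \Big( \frac{\log n}{n} \Big), \\
\pp(W_{n,r}>1) &= 1-\frac{n!\,[S(r,n)+S(r,n-1)]}{n^r} \\
&= 1-(1+e^{-t})e^{-e^{-t}} + O \Big( \frac{\log n}{n} \Big),
\end{align*}
where the error terms are uniform for bounded $t$.
\end{lemma}

\begin{proof} While $i$ boxes are empty, each ball fills one of them with
probability $i/n$. This proves the first claim. The Stirling number
formulas count maps from balls to boxes with image of size $n$ or $n-1$.

In Lemma \ref{partial}, $w_i$ equals $(-1)^{i-1} \binom{n}{i}$ if $b=0$
and $(-1)^i (i-1) \binom{n}{i}$ if $b=1$. Moreover
\[ \binom{n}{i} \Big( 1-\frac{i}{n} \Big)^r = \frac{e^{-ti}}{i!} R_i,
\qquad R_i = \Big[ \Big( 1-\frac{i}{n} \Big) e^{i/n} \Big]^r
\prod_{k=0}^{i-1} \Big( 1-\frac{k}{n} \Big). \]
Since $1-x^2 \leq (1-x)e^x \leq 1$ on $[0,1]$, we have $0 \leq 1-R_i \leq
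i^2(1/n+r/n^2)$. This also holds for $i>n$, where $R_i=0$. As $\sum_i i^3
e^{-ti}/i!$ converges, replacing every $R_i$ by $1$ costs $O(\log n/n)$.
What remains are exponential series with the stated sums. \end{proof}

\section{Down-up Markov chains} \label{downup}

Let $\Gamma_b,\Gamma_{b+1},\ldots,\Gamma_n$ be finite sets, called levels,
where $n>b$ and $\Gamma_b$ is a single point. For $b<m \leq n$, let $D_m$
be a stochastic matrix from $\Gamma_m$ to $\Gamma_{m-1}$, and $U_m$ a
stochastic matrix from $\Gamma_{m-1}$ to $\Gamma_m$. We multiply matrices
in the order in which the steps are taken, which reverses the operator
notation of \cite{F2}. Thus the down-up chain on level $m$ is
\[ K_m = D_m U_m. \]
Let $\pi_b$ be the point mass on $\Gamma_b$, and put
$\pi_m=\pi_{m-1}U_m$. Call a pair $(x,y)$ of points of $\Gamma_m$ {\it
remote} if $K_m^r(x,y)=0$ for $0 \leq r<m-b$.

The chains on partitions are defined from down steps $D_m$ and a {\it
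coherent} family of positive probability measures, meaning that
$M_mD_m=M_{m-1}$. One sets
\begin{equation} \label{bayes}
U_m(v,y) = \frac{M_m(y) D_m(y,v)}{M_{m-1}(v)}.
\end{equation}
Coherence says exactly that $U_m$ is stochastic. Then $\pi_m=M_m$, and
$K_m$ is reversible with respect to it. The $z$-measures, the ordinary and
shifted Plancherel measures, and the Pitman measures are coherent families
(see \cite{BO}). As in \cite[Section 3]{F2}, we take this as given, since
it is needed to define the chains at all.

\section{Commutation relations} \label{comm}

Fix constants $0<c_{b+1}<\cdots<c_n$. The commutation relation is
\begin{equation} \label{rel}
U_m D_m = a_m K_{m-1} + (1-a_m) I, \qquad a_m = \frac{c_{m-1}}{c_m},
\qquad b+2 \leq m \leq n.
\end{equation}
Let $T_m$ be a sum of independent geometrics with parameters $c_i/c_m$,
$b<i \leq m$. Its last summand is the constant $1$.

Theorem \ref{key} is the induction described in the introduction.

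\begin{theorem} \label{key} Assume (\ref{rel}). For all $x,y \in \Gamma_n$
and $r \geq 0$,
\[ K_n^r(x,y) \geq \pp(T_n \leq r) \, \pi_n(y), \]
with equality if $(x,y)$ is remote.
\end{theorem}

\begin{proof} For $r=0$ the right side vanishes, and for a remote pair so
does the left. For $n=b+1$ and $r \geq 1$, both sides equal $\pi_n(y)$.

Let $n \geq b+2$, assume the theorem on level $n-1$, and let $H_r$ be
binomial$(r,a_n)$, independent of $T_{n-1}$. Since $K_n^{r+1} = D_n
(U_nD_n)^r U_n$, relation (\ref{rel}) gives
\begin{equation} \label{rec}
K_n^{r+1}(x,y) = \sum_{u,v \in \Gamma_{n-1}} D_n(x,u) \, \ee \big[
K_{n-1}^{H_r}(u,v) \big] \, U_n(v,y).
\end{equation}
By induction the expectation is at least $\pp(T_{n-1} \leq H_r)
\pi_{n-1}(v)$. Hence
\[ K_n^{r+1}(x,y) \geq \pp(T_{n-1} \leq H_r) \, \pi_n(y) = \pp(T_n-1 \leq
r) \, \pi_n(y), \]
where the last step is Lemma \ref{thin} with $a_n \cdot c_i/c_{n-1} =
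c_i/c_n$.

If $(x,y)$ is remote, then (\ref{rec}) vanishes for $r<n-1-b$. As
$\pp(H_r=r)>0$, every pair $(u,v)$ with $D_n(x,u)U_n(v,y)>0$ is then remote
on level $n-1$. So each inequality used above is an equality. \end{proof}

Letting $r \rightarrow \infty$ shows that $\pi_n$ is the unique stationary
distribution of $K_n$. Corollary \ref{sep} restates the result in the form
of Theorem \ref{main}.

\begin{cor} \label{sep} Assume (\ref{rel}), and put $\lambda_i=1-c_i/c_n$.
\begin{enumerate}
\item If $\pi_n$ is positive and $\Gamma_n$ has a remote pair, then
$s^*(r)$ is attained at every remote pair, and (\ref{formula}) holds with
$T=T_n$.
\item The eigenvalues of $K_n$ are $1$, with multiplicity one, and
$\lambda_i$, with multiplicity $|\Gamma_i|-|\Gamma_{i-1}|$, for $b<i \leq
n$.
\end{enumerate}
\end{cor}

\begin{proof} Part 1 is Theorem \ref{key} and Lemma \ref{partial}. Part 2
is Stanley's argument \cite{St}. The stochastic matrix $K_{b+1}$ has rank
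one, which starts the induction. By (\ref{rel}), the eigenvalues $1$ and
$1-c_i/c_{n-1}$ of $K_{n-1}$ become the eigenvalues $1$ and $1-c_i/c_n$ of
$U_nD_n$, none of which is zero. Passing to $D_nU_n$ keeps these and adds
$|\Gamma_n|-|\Gamma_{n-1}|$ copies of $0=\lambda_n$. \end{proof}

It remains to check the hypotheses. In every example $\Gamma_m$ is the set
of rank $m$ elements of a modular lattice, and the steps follow covering
relations. Two distinct elements $x,y$ of the same rank then both cover $x
\wedge y$ if and only if both are covered by $x \vee y$. In that case we
say that they form a {\it diamond}.

\begin{lemma} \label{diamond} In this setting, (\ref{rel}) holds provided
that
\begin{equation} \label{dia}
c_{m+1} \, U_{m+1}(x,x \vee y) \, D_{m+1}(x \vee y,y) = c_m \, D_m(x,x
\wedge y) \, U_m(x \wedge y,y)
\end{equation}
for every diamond $x,y \in \Gamma_m$ with $b<m<n$. Also, any $x,y \in
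\Gamma_n$ with $x \wedge y \in \Gamma_b$ form a remote pair.
\end{lemma}

\begin{proof} Consider the matrices $c_{m+1}(U_{m+1}D_{m+1}-I)$ and
$c_m(K_m-I)$. For $x \neq y$, their $(x,y)$ entries are the two sides of
(\ref{dia}) if $x,y$ form a diamond, and are zero otherwise. Both matrices
have zero row sums, so their diagonals agree too. This is (\ref{rel}).

For the second claim, fix $y$. A down step from $x$ cannot raise the rank
of $x \wedge y$, and by modularity an up step raises it by at most one.
\end{proof}

Every pair in the table of Section \ref{intro} has its meet in $\Gamma_b$.
So Theorem \ref{main} follows for a given chain once we know (\ref{dia}),
and that $c_m$ and $|\Gamma_m|$ increase strictly.

\medskip

{\it Remarks:}
\begin{enumerate}
\item No novelty is claimed for Lemma \ref{diamond}. Comparing the two
paths around a diamond is standard for graded graphs (\cite{Fo},
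\cite{Pe}), and relation (\ref{rel}) for stochastic matrices, with
constants like our $c_m$, is the framework of \cite{FR}. The lemma lets us
skip the diagonal computation in \cite[Proposition 7.1]{F2} and the appeal
to Kerov's relation in \cite[Lemma 5.1]{F2}.

\item The up-down chain on $\Gamma_{n-1}$ satisfies
$(U_nD_n)^r=\ee[K_{n-1}^{H_r}]$. If that level has a remote pair, its
maximal separation distance is therefore $\pp(T_{n-1}>H_r)=\pp(T_n>r+1)$.
This gives Propositions 5.7 and 7.7 of \cite{F2}.
\end{enumerate}

\section{The Young lattice} \label{young}

Here $\Gamma_m$ is the set of Young diagrams with $m$ boxes, ordered by
inclusion, and $b=1$. Let $d_x$ be the number of ways to build $x$ from
the empty diagram one box at a time. The down step is $D_m(x,u)=d_u/d_x$
when $x$ covers $u$, and the measures have the form
\begin{equation} \label{mult}
M_m(x) = \frac{d_x^2}{c_1 c_2 \cdots c_m} \prod_{\square \in x}
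\omega(\square).
\end{equation}
Plancherel measure has $\omega=1$ and $c_m=m$. The $z$-measure has
$c_m=m(zz'+m-1)$, and $\omega=(z+j-i)(z'+j-i)$ for the box in row $i$ and
column $j$. Either $z'=\bar{z} \notin \mathbb{R}$, or $z$ and $z'$ lie
strictly between the same two consecutive integers. In both cases
$\omega>0$, and in particular $zz'>0$.

\begin{prop} \label{youngprop} Theorem \ref{main} holds for the
$z$-measures and for Plancherel measure.
\end{prop}

\begin{proof} By (\ref{bayes}), $U_m(v,y)=\omega(y \setminus v) \,
d_y/(c_m d_v)$ when $y$ covers $v$. Both paths around a diamond add the
box $y \setminus x$, so both sides of (\ref{dia}) equal $\omega(y
\setminus x) \, d_y/d_x$. The constants $c_m$ and the number of partitions
of $m$ increase strictly for $m \geq 1$. \end{proof}

The Plancherel case gives Theorem 5.5 of \cite{F2}, first proved in
\cite{F1}. Asymptotics for the $z$-measures are in Theorem \ref{limit}.

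\begin{cor} For Plancherel measure,
$s^*(r)=1-n!\,[S(r,n)+S(r,n-1)]/n^r$, and for fixed real $t$,
\[ s^*(\lfloor n \log n+tn \rfloor) = 1-(1+e^{-t})e^{-e^{-t}} + O \Big(
\frac{\log n}{n} \Big). \]
\end{cor}

\begin{proof} Apply Lemma \ref{coupon} with $b=1$. Rounding changes $t$ by
$O(1/n)$. \end{proof}

\section{The Schur lattice} \label{schur}

Now let $\Gamma_m$ consist of the partitions of $m$ into distinct parts.
These form a sublattice of the Young lattice. Take $b=1$, define $d_x$ and
$D_m$ as before but within the sublattice, and let $l(x)$ be the number of
rows of $x$. The shifted Plancherel measure $2^{m-l(x)}d_x^2/m!$ has the
form (\ref{mult}), with $c_m=m$, $\omega=1$ on the first column and
$\omega=2$ elsewhere. So the computation in Proposition \ref{youngprop}
proves (\ref{rel}), and the recursion (\ref{rec}) is available. It
replaces the diagonalization in \cite[Section 6]{F2}.

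\begin{theorem}[\cite{F2}] If $r=\frac{1}{2} n \log n+tn$ with $t>0$, the
total variation distance of the chain started at $(n)$ satisfies
\[ \| K_n^r((n),\cdot)-\pi_n \| \leq \frac{e^{-3t}}{4}. \]
\end{theorem}

\begin{proof} We may assume $n \geq 2$. Put $h(0)=1$ and
$h(m)=1/\pi_m((m))=m!/2^{m-1}$ for $m \geq 1$. We claim that for all $k
\geq 0$,
\begin{equation} \label{return}
f_n(k) := \frac{K_n^k((n),(n))}{\pi_n((n))} = \ee[h(W_{n,k})].
\end{equation}
This is clear for $k=0$, and for $n=2$ both sides equal $1$. Let $n \geq
3$. Since $(n)$ covers only $(n-1)$, equation (\ref{rec}) reads
$f_n(k+1)=\ee[f_{n-1}(H_k)]$, with $H_k$ binomial$(k,\frac{n-1}{n})$. The
right side of (\ref{return}) obeys the same recursion: the first ball
fills one box, and $H_k$ of the next $k$ balls fall into the other $n-1$
boxes. This proves the claim.

A union bound gives $\pp(W_{n,2r} \geq m) \leq \binom{n}{m} (1-m/n)^{2r}
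\leq e^{-2tm}/m!$. By the Cauchy--Schwarz inequality, reversibility, and
$h(0)=h(1)=h(2)=1$,
\begin{align*}
4 \| K_n^r((n),\cdot)-\pi_n \|^2 &\leq \sum_y
\frac{K_n^r((n),y)^2}{\pi_n(y)} - 1 = f_n(2r)-1 \\
&= \sum_{m=3}^n [h(m)-h(m-1)] \, \pp(W_{n,2r} \geq m) \\
&\leq e^{-6t} \sum_{m \geq 3} \Big( \frac{2}{2^m}-\frac{4}{m2^m} \Big)
= (3-4 \log 2) \, e^{-6t}.
\end{align*}
The theorem follows because $3-4 \log 2<1/4$. \end{proof}

{\it Remark:} An analog of (\ref{return}) for ordinary Plancherel measure
is contained in \cite[Theorem 3.3]{F1}, where it is proved with characters.

\section{The Kingman lattice} \label{kingman}

The levels are those of the Young lattice, and $b=1$. Fix $\theta>0$ and
$0 \leq \alpha<1$, and let $\nu_j(x)$ count the rows of $x$ of length $j$.
From $x \in \Gamma_m$, the down step shortens a row of length $j$ with
probability $j \nu_j(x)/m$. The up step lengthens a row of length $k \geq
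0$ with probability $\gamma_k(x)/(\theta+m)$, where
\[ \gamma_0(x)=\theta+\alpha \, l(x), \qquad \gamma_k(x)=(k-\alpha)
\nu_k(x) \quad (k \geq 1). \]
In each case the probabilities sum to one, and $\pi_m$ is the Pitman
measure.

\begin{prop} Theorem \ref{main} holds for the Kingman lattice, with
$c_m=m(\theta+m-1)$.
\end{prop}

\begin{proof} In a diamond, $y$ arises from $x$ by shortening a row of
length $j$ and lengthening another row of length $k$. The boxes $x
\setminus y$ and $y \setminus x$ can each be added to $x \wedge y$, so they
lie in different columns; that is, $j \neq k+1$. The constants in
(\ref{dia}) cancel the denominators, leaving
\[ \gamma_k(x) \cdot j \nu_j(x \vee y) = j \nu_j(x) \cdot \gamma_k(x
\wedge y). \]
If $j=k$, both sides equal $k(k-\alpha) \nu_k(x)(\nu_k(x)-1)$. If $j \neq
k$, then $\nu_j(x \vee y)=\nu_j(x)$ and $\gamma_k(x \wedge
y)=\gamma_k(x)$; for $k=0$ this is because $j \geq 2$, so that no row
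disappears. Finally, $c_m$ and $|\Gamma_m|$ increase strictly as in
Section \ref{young}. \end{proof}

The constants $c_m$ are those of the $z$-measure with $zz'=\theta$, so the
two chains have equal separation distances. Theorem \ref{limit} treats
both. Its case $\theta=1$ contains Theorem 7.5 of \cite{F2}; for general
limit results of this kind see \cite[Theorem 3.21]{FR}. Write
$(a)_k=a(a+1) \cdots (a+k-1)$.

\begin{theorem} \label{limit} For the Kingman chain, and for the
$z$-measure chain with $zz'=\theta$,
\[ s^*(r) = \sum_{i=2}^n (-1)^i A_i \, \frac{n(n-1) \cdots
(n-i+1)}{(\theta+n)_i} \Big( 1-\frac{c_i}{c_n} \Big)^r, \]
where $A_i=(i-1)(\theta+i)(\theta+2i-1)(\theta+1)_{i-2}/i!$. For fixed
$\theta$ and $t>0$,
\[ \lim_{n \rightarrow \infty} s^*(\lfloor tn^2 \rfloor) =
\sum_{i=2}^{\infty} (-1)^i A_i \, e^{-ti(\theta+i-1)}. \]
When $\theta=1$, one has $A_i=2(i^2-1)$, and the limit is $2 \sum_{i \geq
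2} (-1)^i (i^2-1) e^{-ti^2}$.
\end{theorem}

\begin{proof} Since $c_j-c_i=(j-i)(\theta+i+j-1)$,
\[ \prod_{1 \leq j \leq n, \ j \neq i} \frac{c_j}{c_j-c_i} = (-1)^{i-1}
\binom{n}{i} \frac{(\theta+2i-1)(\theta)_{i-1}}{(\theta+n)_i}. \]
Dividing by the $j=1$ factor $\theta/[(1-i)(\theta+i)]$ gives the
coefficient of $\lambda_i^r$ in (\ref{formula}), which proves the first
formula.

The ratio $n(n-1) \cdots (n-i+1)/(\theta+n)_i$ lies in $[0,1]$ and tends
to $1$. For $r=\lfloor tn^2 \rfloor$ we have $r/c_n \rightarrow t$. So
$(1-c_i/c_n)^r$ tends to $e^{-tc_i}$, and for large $n$ it is at most
$e^{-tc_i/2}$ for all $i \leq n$. As $A_i$ grows polynomially, dominated
convergence applies. \end{proof}

\section{Other examples} \label{other}

The last three chains in the table have $b=0$.

\subsection{Bernoulli-Laplace models and subspace walks}

Let $\Gamma_m$ be the set of $m$-dimensional subspaces of
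$\mathbb{F}_q^N$, or the set of $m$-subsets of an $N$-set, in which case
we put $q=1$. Each down or up step is uniform among the available choices,
so $\pi_m$ is uniform by symmetry.

\begin{prop} If $2n \leq N$, Theorem \ref{main} holds for these walks,
with $c_m=[m][N-m+1]$.
\end{prop}

\begin{proof} The nonzero entries of $D_m$ and $U_m$ are $1/[m]$ and
$1/[N-m+1]$, so both sides of (\ref{dia}) equal $1$. For $1 \leq m \leq
N/2$ we have $c_m-c_{m-1}=q^{m-1}[N-2m+2]>0$ and
$|\Gamma_m|/|\Gamma_{m-1}|=[N-m+1]/[m]>1$. \end{proof}

\subsection{Gibbs sampler for the hypercube}

Fix $0<p<1$. In a $0$-$1$ vector of length $n$, choose a coordinate
uniformly and reset it to $1$ with probability $p$ and to $0$ otherwise.
The chain in question records the number of ones. It is a down-up chain on
the lattice of pairs $(i,j)$ of non-negative integers, which count ones
and zeros, with rank $m=i+j$. The down step lowers $i$ or $j$ with
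probabilities $i/m$ and $j/m$, and the up step raises $i$ or $j$ with
probabilities $p$ and $1-p$. Thus $\pi_m$ is binomial$(m,p)$.

\begin{prop} Theorem \ref{main} holds for this chain, with $c_m=m$.
Consequently $s^*(r)=1-n!\,S(r,n)/n^r$, and for fixed real $t$,
\[ s^*(\lfloor n \log n+tn \rfloor) = 1-e^{-e^{-t}} + O \Big(
\frac{\log n}{n} \Big). \]
\end{prop}

\begin{proof} For $x=(i,j)$, both sides of (\ref{dia}) equal $pj$ if
$y=(i+1,j-1)$, and $(1-p)i$ if $y=(i-1,j+1)$. Also $|\Gamma_m|=m+1$. The
remaining assertions are Lemma \ref{coupon} with $b=0$. \end{proof}

\begin{thebibliography}{DKS}

\bibitem[BO]{BO} Borodin, A. and Olshanski, G., Harmonic functions on
multiplicative graphs and interpolation polynomials, {\it Electron. J.
Combin.} {\bf 7} (2000), Research paper 28.

\bibitem[DF]{DF} Diaconis, P. and Fill, J., Strong stationary times via a
new form of duality, {\it Ann. Probab.} {\bf 18} (1990), 1483--1522.

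\bibitem[DKS]{DKS} Diaconis, P., Khare, K., and Saloff-Coste, L., Gibbs
sampling, exponential families and orthogonal polynomials, {\it Statist.
Sci.} {\bf 23} (2008), 151--178.

\bibitem[FR]{FR} F\'eray, V. and Rivera-Lopez, K., Up-down chains and
scaling limits: application to permuton- and graphon-valued diffusions,
arXiv:2512.20338 (2025).

\bibitem[Fo]{Fo} Fomin, S., Duality of graded graphs, {\it J. Algebraic
Combin.} {\bf 3} (1994), 357--404.

\bibitem[F1]{F1} Fulman, J., Separation cutoffs for random walk on
irreducible representations, arXiv:math/0703291 (2007).

\bibitem[F2]{F2} Fulman, J., Commutation relations and Markov chains, {\it
Probab. Theory Relat. Fields} {\bf 144} (2009), 99--136; arXiv:0712.1375.

\bibitem[Pe]{Pe} Petrov, L., $\mathfrak{sl}(2)$ operators and Markov
processes on branching graphs, arXiv:1111.3399 (2011).

\bibitem[St]{St} Stanley, R., Differential posets, {\it J. Amer. Math.
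Soc.} {\bf 1} (1988), 919--961.

\end{thebibliography}
\end{document}
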